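# Distorting rotations with a half-turn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari and Freedman proved that every rotation of $S^2$ is distorted in $\mathrm{Diff}^\infty(S^2)$, with distortion growing faster than any given function. We give a one-page proof from first principles. It uses one convergent series of vector fields and the fact that a half-turn conjugates a rotation to its inverse. The same lemma gives the result in class $C^\infty$ for every sphere, including the circle, without Pixton actions or Herman's theorem. An appendix treats the companion theorem on homeomorphisms.

## 1. Introduction

Let $S$ be a finite subset of a group. Write $|h|_S$ for the word length of $h$ in $S\cup S^{-1}$, with $|h|_S=\infty$ if $h\notin\langle S\rangle$. Given $g\colon\mathbb N\to\mathbb N$, call $h\in\langle S\rangle$ **$g$-distorted with respect to $S$** if

- $|h^m|_S/m\to0$ as $m\to\infty$, and
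- for every sufficiently large $N$ there is an integer $m>g(N)$ with $|h^m|_S\le N$.

Calegari and Freedman [CF] ask for the second condition only along a sequence of values of $N$.

**Theorem 1.** *Let $d\ge1$, let $A\in SO(d+1)$, and let $g\colon\mathbb N\to\mathbb N$ be any function. Then $A$ is $g$-distorted with respect to some finite subset of $\mathrm{Diff}^\infty(S^d)$.*

The case $d=2$ is Theorem A of [CF], which answered a question of Franks and Handel [FH]. The case $d=1$ contains Theorem B of [CF], where the generators are only $C^1$.

### Previous proofs

The statement of Theorem 1 is known. I know of three earlier approaches.

1. **Calegari and Freedman [CF].** On $S^2$ they build a wreath product action and estimate its regularity. They split the rotation into two twists, transport these into small discs, and extract them from an infinite product. They then reassemble a rotation using three further diffeomorphisms and an identity verified graphically. On $S^1$ they use a separate construction, based on Pixton actions, which cannot be made $C^2$.

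2. **Avila [A] and Militon [M].** They prove, on the circle and on compact manifolds respectively, that every recurrent element of $\mathrm{Diff}_0^\infty$ is arbitrarily distorted. This is more general than Theorem 1. Their proofs need local perfectness of the diffeomorphism group, which they derive from Herman's small-divisor theory. The recent papers [EM, EN] continue this approach.

3. **Banecki and Szarek [BS].** They give an elementary proof that rotations are distorted in $\mathrm{Diff}^\infty(S^1)$. It uses a recursive doubling construction and a group equation built in five stages. It is restricted to the circle and gives exponential, rather than arbitrary, distortion.

### What is new

The contribution of this paper is the proof. Let $R_t$ be the rotation of $S^2$ through angle $t$ about a fixed axis, and let $J$ be a half-turn about a perpendicular axis. Then
$$R_{2t}=(R_tJR_t^{-1})\,J^{-1}.$$
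We cut the *fixed* map $J$ into two pieces, each the identity near a point. The varying rotation $R_t$ now occurs only as a conjugator of these pieces, so it can be replaced by any map that agrees with it on the support of the piece. A series of cut-off vector fields supplies such replacements for a whole sequence of angles at once.

What the replacements do elsewhere is irrelevant. Consequently no factor has to be extracted from an infinite product, and no cut-off error has to be corrected. The proof of Theorem 1 uses nothing beyond bump functions, flows of vector fields, linear algebra and the pigeonhole principle.

Several ingredients have precedents. Storing a sequence on disjoint balls is classical, and is traced in [LM] to Fisher. Obtaining smoothness just by making the stored terms small enough is as in [A]. Banecki and Szarek already replace a conjugating rotation by a map that agrees with it on a support. The reversing symmetry of a rotation plays an auxiliary role in [CF, §4]. Commutators with fixed Möbius maps, which we use on the circle, appear in work of Haller and Teichmann (see the appendix of [M]).

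### A criterion

Suppose that $h\in\langle S\rangle$ and that, for all large $n$,
$$|h^{m_n}|_S\le Cn,\qquad m_n>\max\{n^2,g(1),\dots,g(n^2)\}.\tag{1}$$
Then $h$ is $g$-distorted with respect to $S$. Indeed, $|h^m|_S/m$ converges by subadditivity, and it tends to $0$ along $(m_n)$. For large $N$, taking $n=\lceil\sqrt N\rceil$ gives $m_n>g(N)$ and $|h^{m_n}|_S\le N$.

Throughout, products are compositions and $[a,b]=aba^{-1}b^{-1}$. The support of a map is the closure of the set of points it moves. All diffeomorphisms are $C^\infty$.

## 2. The proof for the 2-sphere

**Lemma.** *Let $(\varphi_t)$ be a smooth flow on $S^d$, and let $b$ be a diffeomorphism that is the identity near some point. There are numbers $\varepsilon_n>0$ with the following property. Whenever $|t_n|\le\varepsilon_n$ for all $n\ge1$, there are diffeomorphisms $T,F$ such that, for all $n\ge 1$,*
$$\varphi_{t_n}\,b\,\varphi_{t_n}^{-1}=F_n\,b\,F_n^{-1},\qquad\text{where }F_n=T^{-n}FT^n.$$
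*In particular, this element has length at most $4n+3$ in $\{b,T,F\}$.*

*Proof.* Let $K$ be the support of $b$. Project stereographically from a point outside $K$ and apply a similarity. This identifies $S^d$ with $\mathbb R^d\cup\{\infty\}$ so that $K$ lies in the open ball $B$ of radius $1$ centred at $(3,0,\dots,0)$. The map $T(x)=x/2$ is a diffeomorphism of $S^d$. The balls $T^nB$ are pairwise disjoint, since $B\subset\{2<|x|<4\}$.

Multiply the generator of $(\varphi_t)$ by a bump function that is supported in $B$ and equals $1$ on an open neighbourhood $U$ of $K$. Call the resulting vector field $Y$. Choose $\delta>0$ such that $\varphi_t(K)\subset U$ for $|t|\le\delta$. For these $t$, the time-$t$ map of $Y$ agrees with $\varphi_t$ on $K$.

Choose $0<\varepsilon_n\le\delta$ with $\varepsilon_n\|T^n_*Y\|_{C^n}\le2^{-n}$, where norms are taken on the round sphere. If $|t_n|\le\varepsilon_n$, the series
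$$V=\sum_{n\ge1}t_n\,T^n_*Y$$
converges in every $C^k$, because for $n\ge k$ its $n$th term has $C^k$ norm at most $2^{-n}$. So $V$ is a smooth vector field on $S^d$. Let $F$ be its time-one map.

Then $F_n$ is the time-one map of $T^{-n}_*V$, and this field equals $t_nY$ on $B$. Trajectories of $Y$ that start in $B$ stay in $B$, so $F_n=\varphi_{t_n}$ on $K$. Thus $F_n^{-1}\varphi_{t_n}$ fixes the support of $b$ pointwise, and therefore commutes with $b$. This is the required identity. ∎

*Proof of Theorem 1 for $d=2$.* Choose coordinates so that $A=R_\theta$, where $R_t$ is the rotation through $t$ about the $x_3$-axis. Let $J$ be the half-turn about the $x_1$-axis, so that $JR_t^{-1}J^{-1}=R_t$.

Take a smooth function $\beta$ on $[-1,1]$ that equals $0$ near $-1$ and $\pi$ near $1$. Let $b_1$ rotate each point $x\in S^2$ about the $x_1$-axis through the angle $\beta(x_1)$. Define $b_2$ in the same way with the angle $\pi-\beta(x_1)$. Each $b_i$ is a diffeomorphism that is the identity near a point, and $J=b_1b_2$. Hence
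$$R_{2t}=[R_t,J]=(R_tb_1R_t^{-1})\,(R_tb_2R_t^{-1})\,b_2^{-1}b_1^{-1}.\tag{2}$$

Apply the Lemma to the flow $(R_t)$ and to each $b_i$. Let $\varepsilon_n$ be the smaller of the two resulting bounds. By the pigeonhole principle, there are arbitrarily large integers $q$ with $q\theta$ within $\varepsilon_n$ of $2\pi\mathbb Z$. Choose such an integer
$$q_n>\max\{n^2,g(1),\dots,g(n^2)\},$$
and write $A^{q_n}=R_{t_n}$ with $|t_n|\le\varepsilon_n$.

Let $S$ consist of $A,b_1,b_2$ and the two pairs $T,F$ that the Lemma gives for $(t_n)$. By (2),
$$|A^{2q_n}|_S\le2(4n+3)+2=8n+8 .$$
So (1) holds with $m_n=2q_n$. ∎

## 3. The circle and the other spheres

Call a sequence $(h_n)$ in a group **short** if $|h_n|_S=O(n)$ for some finite set $S$. Termwise products of short sequences are short.

Call a family of diffeomorphisms $(h_t)$, defined for $t$ near $0$, **cheap** if there are $\varepsilon_n>0$ such that $(h_{t_n})$ is short whenever $|t_n|\le\varepsilon_n$ for all $n$. Constant families are cheap, and so are products of cheap families. If $(h_t)$ is cheap and $s$ is continuous with $s(0)=0$, then $(h_{s(t)})$ is cheap.

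Expanding a commutator as in (2), the Lemma gives:

> $(*)$ Let $(\varphi_t)$ be a smooth flow, and let $\sigma=b_1b_2$, where each $b_i$ is a diffeomorphism that is the identity near some point. Then the family $[\varphi_t,\sigma]$ is cheap.

Let $R_t\in SO(d+1)$ be the rotation through $t$ in the $(x_1,x_2)$-plane. We first show that $(R_t)$ is cheap.

**The case $d\ge2$.** Let $b_1$ and $b_2$ rotate the coordinates $(x_2,x_3)$ through $\beta(x_1)$ and $\pi-\beta(x_1)$. As before, $R_t=[R_{t/2},b_1b_2]$, so $(*)$ applies.

**The case $d=1$.** Identify $S^1$ with $\mathbb RP^1=\mathbb R\cup\{\infty\}$, so that $R_t$ is induced by the rotation of $\mathbb R^2$ through $t/2$. Consider the Möbius maps
$$u_t(x)=x+t,\qquad v_t(x)=\frac{x}{tx+1},\qquad\sigma(x)=2x.$$
Choose a diffeomorphism $b_1$ that equals $\sigma$ near $0$ and the identity near $\infty$. Then $b_2=b_1^{-1}\sigma$ is the identity near $0$. By $(*)$, the family $u_t=[u_{-t},\sigma]$ is cheap. So is $v_t$, which is the conjugate of $u_{-t}$ by $x\mapsto-1/x$.

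Now use the classical factorization of a rotation into three shears. With $\tau=\tan(\alpha/2)$,
$$\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}
=\begin{pmatrix}1&-\tau\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\alpha&1\end{pmatrix}
\begin{pmatrix}1&-\tau\\0&1\end{pmatrix}.$$
It shows that $R_t=u_{-\tan(t/4)}\,v_{\sin(t/2)}\,u_{-\tan(t/4)}$ is cheap.

*Proof of Theorem 1.* Write $A=R^{(1)}_{\theta_1}\cdots R^{(k)}_{\theta_k}$ as a product of commuting rotations in mutually orthogonal planes. Each family $(R^{(j)}_t)$ is conjugate to $(R_t)$, and hence is cheap. Take bounds $\varepsilon_n$ that work for all $j$.

By the pigeonhole principle in the torus $(\mathbb R/2\pi\mathbb Z)^k$, there are integers $m_n$, as large as (1) requires, such that every $m_n\theta_j$ is within $\varepsilon_n$ of $2\pi\mathbb Z$. Then $(A^{m_n})$ is a product of $k$ short sequences, so it is short. Add $A$ to the finite set and apply (1). ∎

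## Appendix. Homeomorphisms

For completeness we prove the remaining result of [CF], their Theorem C. I claim no essential novelty for this part, which is a condensed form of the arguments in [CF] and [M]. Nothing above depends on it.

**Theorem 2.** *Let $d\ge1$, let $h_1,h_2,\ldots\in\mathrm{Homeo}(S^d)$, and let $g_1,g_2,\ldots\colon\mathbb N\to\mathbb N$. There is one finite set $S\subset\mathrm{Homeo}(S^d)$ with respect to which every $h_i$ is $g_i$-distorted.*

Call a homeomorphism *local* if it is the identity on a nonempty open set. Like the earlier proofs, this one rests on the **stable homeomorphism theorem**: every orientation-preserving homeomorphism of $S^d$ is a finite product of local ones. This is classical for $d\le3$ (see [BG]), and is due to Quinn [Q] for $d=4$ and to Kirby [K] for $d\ge5$.

*Proof.* Fix disjoint closed round balls $D_1,D_2\subset S^d$. Let $G_i$ be the group of homeomorphisms that fix $D_i$ pointwise.

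*Step 1: every sequence $(f_n)$ in $G_i$ is short.* Take $B$ and $T$ as in the Lemma, with all elements of $G_i$ supported in $B$. Since the disjoint balls $T^jB$ shrink to a point,
$$a_n=\prod_{j\ge0}T^jf_nT^{-j}$$
is a homeomorphism, supported in $\{|x|\le4\}$. Let $b$ be a radial homeomorphism that equals $T$ on this set and is supported in $\{|x|\le5\}$. Then $f_n=[a_n,T]=[a_n,b]$.

Now take a second pair $B',T'$ as in the Lemma, with $\{|x|\le5\}\subset B'$. Put $F=\prod_{n\ge1}T'^{\,n}a_nT'^{-n}$. Then $T'^{-n}FT'^{\,n}$ agrees with $a_n$ on the support of $b$. Hence $f_n=[T'^{-n}FT'^{\,n},b]$, a word of length $4n+4$.

*Step 2: every orientation-preserving $h$ is a product of two local maps.* It suffices to find a local map $f$ that agrees with $h$ near some point, since then $h=f\cdot(f^{-1}h)$.

For $d=1$, take a small closed arc $I$, and extend $h|_I$ to a homeomorphism supported in an arc whose interior contains $I\cup h(I)$.

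For $d\ge2$, write $h=f_k\cdots f_1$ with each $f_j$ local. Pick a point $p_0$, put $p_j=f_j(p_{j-1})$, and let $P=\{p_0,\dots,p_k\}$. Pick $q\notin P$, and points $q_j\notin P$ such that $f_j$ is the identity near $q_j$. Since $S^d\setminus P$ is connected, there are homeomorphisms $c_j$ that are the identity near $P$ and send $q_j$ to $q$. Then
$$f=(c_kf_kc_k^{-1})\cdots(c_1f_1c_1^{-1})$$
is the identity near $q$ and agrees with $h$ near $p_0$.

*Step 3: every sequence in $\mathrm{Homeo}(S^d)$ is short.* Let $f$ be the identity on a nonempty open set $U$. Exchanging the indices if necessary, assume $U\not\subset D_1$. Since $S^d\setminus D_1\cong\mathbb R^d$, some $c\in G_1$ maps $D_2$ into $U$. Then $c^{-1}fc\in G_2$, so $f$ is a product of three elements of $G_1\cup G_2$.

By Step 2, every orientation-preserving homeomorphism therefore lies in $(G_1G_2)^6$. So any sequence of homeomorphisms is a termwise product of twelve sequences covered by Step 1 and one sequence with values in $\{\mathrm{id},r\}$, where $r$ is a fixed reflection. Hence it is short.

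*Step 4: conclusion.* Put $m_{i,1}=1$, and for $n\ge2$ choose $m_{i,n}>\max\{n^2,g_i(1),\dots,g_i(n^2)\}$. Apply Step 3 to the sequence that has $h_i^{m_{i,n}}$ in position $2^{i-1}(2n-1)$. This gives one finite set $S$ such that $|h_i^{m_{i,n}}|_S\le C_in$ for all $i$ and $n$. In particular $h_i\in\langle S\rangle$, and (1) applies to each $h_i$. ∎
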